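# Optimal Relative-Error Testing of Junta Subclasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** In relative-error testing, the distance from $f$ to $g$ is the number of inputs on which they disagree divided by $|f^{-1}(1)|$. The tester may query $f$ and draw uniform satisfying assignments of $f$. Chen, Pires, Pitassi and Servedio showed that a permutation-closed class of $k$-juntas is testable in this model with $\tilde O(km/\epsilon)$ oracle calls, where $2^m$ is the number of its members on the first $k$ variables.

We replace $m$ by the VC dimension $d$ of these members, which can be smaller by a factor of order $k$. Our tester makes $O(k(d+\log k)/\epsilon)$ calls. A variant makes $O(k\log k+k/\epsilon+km/(\epsilon\log(k/\epsilon)))$ calls. Over a wide range of parameters, we construct classes for which both bounds are optimal up to a constant factor. In particular, the standard-model bound $\tilde O((k+m)/\epsilon)$ fails under relative error. It fails even for size-$k$ branching programs, which we show require $\tilde\Omega(k^2)$ calls.

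## 1 Introduction

A *$k$-junta* is a function $f:\{0,1\}^n\to\{0,1\}$ with at most $k$ relevant variables. Juntas can be tested with a number of queries that is independent of $n$ [FKR+04, Bla09]. So can many of their subclasses, such as small decision trees, formulas and branching programs [DLM+07, CGM11, Bsh20]. Testers for subclasses use *implicit learning*: they learn how $f$ acts on its relevant variables without finding out which variables these are.

This paper determines the worst-case cost of testing a subclass of juntas in the *relative-error* model. The cost is the product of $k$, $1/\epsilon$ and the VC dimension of the class.

### 1.1 Prior results on relative-error testing

In the standard model, every sparse function is close to the constant $0$. To make testing meaningful for such functions, [CDH+25] proposed the distance
$$\mathrm{rd}(f,g)=\frac{|f^{-1}(1)\,\triangle\, g^{-1}(1)|}{|f^{-1}(1)|}$$
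and gave the tester uniform samples from $f^{-1}(1)$ in addition to queries. They studied monotonicity. Later work gave testers with complexity independent of $n$ for conjunctions and decision lists [CPPS25b] and for $s$-term DNF formulas [CPPS26].

The closest work to ours is by Chen, Pires, Pitassi and Servedio [CPPS25a]. Following them, a *subclass of $k$-juntas* is a class $\mathcal C$ of $k$-juntas that is closed under permuting variables, and $\mathcal C^*$ consists of its members that depend only on $x_1,\dots,x_k$. Throughout, we write
$$m=\log|\mathcal C^*|,\qquad d=\mathrm{VC}(\mathcal C^*).$$
The main theorem of [CPPS25a] is a tester making $\tilde O(km/\epsilon)$ calls; their analysis gives $O(km\log k/\epsilon)$. We know of no later improvement.

In the standard model, Bshouty [Bsh20] needs only $\tilde O((k+m)/\epsilon)$ queries, for classes that are also closed under setting variables to $0$. Bshouty and Haddad [BH26] improve the dependence on $\epsilon$ when $\epsilon$ is very small.

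### 1.2 Relative-error testing of junta subclasses and our results

Our main result strengthens the theorem of [CPPS25a].

**Theorem 1 (Testing junta subclasses).** *Let $k\ge2$ and $0<\epsilon<1/2$. Every subclass $\mathcal C$ of $k$-juntas has a relative-error $\epsilon$-tester whose total number of queries and samples is*
$$O\left(k\log k+\frac k\epsilon\cdot\min\left\{d+\log k,\ \ 1+\frac{m}{\log(k/\epsilon)}\right\}\right).$$

We always have $d\le m$, and for natural classes $d$ can be as small as $O(m/k)$. The second term of the minimum saves a factor of $\log k\cdot\log(k/\epsilon)$ over [CPPS25a] whenever $m$ is at least this factor. As in that paper, we do not restrict running time.

**Corollary 2.** *Each of the following classes is relative-error $\epsilon$-testable with $O(k^2/\epsilon)$ queries and samples: halfspaces with at most $k$ relevant variables; indicators of $\mathbb F_2$-affine subspaces with at most $k$ relevant variables; and decision trees, formulas or branching programs of size $k$.*

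One might hope to go further and match Bshouty's additive bound. Our second result rules this out.

**Theorem 3 (A matching lower bound).** *There is a constant $c>0$ such that the following holds for all large even $k$, all integers $D$ with $k\log k\le D\le2^{ck}$, all $\epsilon\in[2^{-ck},1/16]$, and all $n$ large enough in terms of these. Some subclass of $k$-juntas has*
$$d=O(D)\qquad\text{and}\qquad m=O(D\log(D/\epsilon)),$$
*and every relative-error $\epsilon$-tester for it makes $\Omega(kD/\epsilon)$ oracle calls.*

Thus the VC bound in Theorem 1 is tight up to a constant factor in this range. Taking $D\le\mathrm{poly}(k/\epsilon)$ shows that the bound in terms of $m$ is tight as well, including its logarithm.

The classes in Theorem 3 are random, but a nearly quadratic gap between the two models also occurs for a familiar class. Size-$k$ branching programs are testable with $\tilde O(k/\epsilon)$ queries in the standard model [Bsh20].

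**Theorem 4 (Branching programs).** *For $n$ large enough in terms of $k$, every relative-error $(1/3)$-tester for size-$k$ branching programs makes $\Omega(k^2/\log^3k)$ oracle calls.*

| Class | [CPPS25a] | This paper, upper bound | This paper, lower bound |
|---|---|---|---|
| Any subclass, in terms of $d$ | — | $O(k(d+\log k)/\epsilon)$ | $\Omega(kd/\epsilon)$ |
| Any subclass, in terms of $m$ | $O(km\log k/\epsilon)$ | $O\big(\frac{km}{\epsilon\log(k/\epsilon)}\big)$ | $\Omega\big(\frac{km}{\epsilon\log(k/\epsilon)}\big)$ |
| Halfspaces or affine subspaces on $k$ variables | $\tilde O(k^3/\epsilon)$ | $O(k^2/\epsilon)$ | — |
| Size-$k$ branching programs | $O(k^2\log^2k/\epsilon)$ | $O(k^2/\epsilon)$ | $\Omega(k^2/\log^3k)$ |
| Size-$k$ decision trees or formulas | $O(k^2\log^2k/\epsilon)$ | $O(k^2/\epsilon)$ | — |

*Table 1: Oracle calls for relative-error testing. The second row omits the additive $O(k\log k+k/\epsilon)$. Lower bounds in the first two rows are for worst-case classes, in the ranges described above.*

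### 1.3 Techniques

**The tester.** Several ingredients come from earlier work. We find relevant blocks of variables as in [Bla09, Bsh20, CPPS25a]. We query a restriction of $f$ by giving all variables of a block the same value, as in [Bsh20, BH26]. We read hidden variables by self-correction [BLR93, BH26]. From [CPPS25a] we take the use of a smallest consistent hypothesis and the block-flipping method for sampling from it.

The tester of [CPPS25a] filters a list of candidates using samples and takes a union bound over the list. We instead run a learner and then verify its output. Reading a sample costs $O(k)$ queries, whereas a point chosen by the learner costs only one. Our learners exploit this difference.

- The first runs Hanneke's optimal PAC learner [Han16] twice. One run uses samples to find a small set covering most satisfying assignments. The other uses chosen points to remove false positives.
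- The second is a version of the halving algorithm [Lit88]. It reads a sample only when the surviving candidates are nearly unanimous everywhere, so each mistake eliminates almost all of them.

**The lower bounds.** When $n$ is large, the tester cannot see the relevant coordinates of its samples. We give half of these coordinates to each of two parties and simulate a query with, in effect, constant communication. This is in the spirit of [BBM12], although here the parties hold the samples.

The hard functions consist of a known sparse set together with a hidden set about $\epsilon$ times as large. Any $D$ points of the hidden set are uninformative. We show that $q$ queries expose only $O(q/k)$ samples, of which only an $O(\epsilon)$ fraction come from the hidden set.

To track exposed samples we adapt the density-restoring partitions of lifting theorems [GPW20, CFK+21]. To prevent the tester from turning a sample into a new satisfying assignment, we use a non-malleability property of random sets, related to that of [CG17].

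### 1.4 Future work: decision trees and formulas

Theorem 3 concerns worst-case classes, and it does not cover $d$ much smaller than $k\log k$. It remains open whether size-$k$ decision trees or formulas can be tested with $\tilde O(k/\epsilon)$ calls. By Theorem 4, such a tester would have to use structure that branching programs lack.

### 1.5 Organization

Section 2 presents the tester and its subroutines. Appendix A collects definitions and the published results we use. Appendix B proves Theorem 1 and Corollary 2. Appendices C and D prove Theorems 3 and 4.

## 2 Testing Subclasses of Juntas

### 2.1 Notation

We identify a Boolean function with its set of satisfying assignments, and write $u\sim f$ for a uniform one. For an injection $\sigma:[h]\to[n]$ and a function $g$ on $\{0,1\}^h$, put
$$x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(h)}),\qquad g_\sigma(x)=g(x_\sigma).$$
We regard $\mathcal C^*$ as a class on $\{0,1\}^k$. It is closed under permuting variables, and $\mathcal C$ consists of the functions $G_\sigma$ with $G\in\mathcal C^*$. For $h\le k$ and a function $H$ on $\{0,1\}^h$, let $H^\uparrow$ be $H$ regarded as a function of $k$ variables.

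The tester may miss some relevant variables, so it learns the class of restrictions
$$\mathcal K_h=\{\,z\mapsto G(z\circ a)\ :\ G\in\mathcal C^*,\ a\in\{0,1\}^{k-h}\,\}.$$
By closure under permutations, it suffices to let $a$ range over the at most $k+1$ sorted strings. Together with Fact 8, this gives
$$\log|\mathcal K_h|\le m+\log(k+1),\qquad \mathrm{VC}(\mathcal K_h)=O(d+\log k).\tag{1}$$

### 2.2 Overview of the Main Algorithm

Phases 1 and 2 find blocks that each behave like a single variable. Phase 3 learns a function $H$ of these variables and checks, without queries, that it is close to the class. Phase 4 checks that $f$ is close to $H$. The learner has to be correct only when $f\in\mathcal C$, since soundness rests on Phases 2 and 4 and the query-free check.

> **Algorithm 1: Subclass-Tester$(f,\epsilon)$.** Let $\eta=\epsilon/10^5$.
>
> **Phase 1: Find relevant blocks.** Assign the variables independently and uniformly to $50k^2$ blocks. Set $h=0$ and $X=\emptyset$. Repeat $\lceil200k/\eta\rceil$ times:
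> 1. Draw $u\sim f$ and a uniform $w\in\{0,1\}^{\overline X}$. If $f(u_X\circ w)=1$, go to the next repetition.
> 2. By binary search over blocks between $u$ and $u_X\circ w$, find two strings with different $f$-values that differ only within one block outside $X$.
> 3. Increase $h$, name this block $X_h$, and add it to $X$. Let $f^h$ be the function on $\{0,1\}^{X_h}$ obtained from $f$ by fixing all other variables as in the two strings. Reject if $h>k$.
>
> **Phase 2: Test the blocks.** Run LiteralTest (Fact 9) on each $f^\ell$. Reject if any run rejects.
>
> **Phase 3: Learn.** Draw one uniform $w\in\{0,1\}^{\overline X}$. For $z\in\{0,1\}^h$, let $g(z)$ be the value of $f$ on the string that equals $z_\ell$ throughout each $X_\ell$ and equals $w$ outside $X$.
>
> Run Learn for $\mathcal K_h$ with accuracy $\eta$. Answer its queries with $g$, and each of its draws with Decode$(u)$ for a fresh $u\sim f$. Reject unless it returns a nonempty $H$ with $\mathrm{rd}(H^\uparrow,G)\le\epsilon/4$ for some $G\in\mathcal C^*$.
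>
> **Phase 4: Verify.** Repeat $\lceil40/\epsilon\rceil$ times:
> 1. Draw $u\sim f$. Reject if $H(\mathrm{Decode}(u))=0$.
> 2. Draw $z\sim H$ and a uniform $y\in\{0,1\}^n$. Run Decode$(y)$ once, and complement each block $X_\ell$ of $y$ for which the decoded bit differs from $z_\ell$. Reject if $f$ is $0$ on the resulting string.
>
> Accept.

### 2.3 The Decode and Learn subroutines

A *reading* of block $\ell$ of $x$ is the bit $f^\ell(v)\oplus f^\ell(v\oplus x_{X_\ell})$, for a fresh uniform $v\in\{0,1\}^{X_\ell}$. Decode$(x)$ takes two readings of each of the $h$ blocks. If some pair disagrees, the whole tester rejects. Otherwise Decode returns the $h$ bits read.

**Lemma 5.** *Decode makes $4h$ queries. Suppose each $f^\ell$ is $(1/200)$-close, under the uniform distribution, to a literal of the variable $\sigma(\ell)\in X_\ell$. Then for every $x$, Decode$(x)$ returns a string other than $x_\sigma$ with probability at most $1/100$. If each $f^\ell$ is exactly such a literal, it always returns $x_\sigma$.*

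*Proof.* Both points queried in a reading are uniform. So a reading of block $\ell$ is wrong with some probability $p_\ell\le1/100$, and $p_\ell=0$ for a literal. If any reading is wrong, condition on the first block $\ell$ with a wrong reading. Decode avoids rejecting only if both readings of this block are wrong. This has conditional probability $p_\ell^2/(1-(1-p_\ell)^2)\le p_\ell$. ∎

The Learn subroutine may query a function $g$ and draw from a distribution $\mathcal D$. The draws need not be uniform on $g$. We require only that
$$|Z|\le2(\mathcal D(Z)+\eta)\,|g|\qquad\text{for every }Z\subseteq g.\tag{2}$$

**Lemma 6.** *Let $\mathcal K$ be a class on $\{0,1\}^h$, let $0<\eta<1/8$, and let $0<\tau<1/2$. There are two learners that, on every input, use at most:*

*(a) $O((\mathrm{VC}(\mathcal K)+1)/\eta)$ draws and queries;*

*(b) $T=O\big(\frac1\eta\big(1+\frac{\log|\mathcal K|}{\log(1/\tau)}\big)\big)$ draws and $O(T+\log|\mathcal K|/\tau)$ queries.*

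*If $g\in\mathcal K$ is nonempty and (2) holds, each returns, with probability at least $0.98$, a function $H$ with $\mathrm{rd}(g,H)\le6\eta$.*

*Proof.* A learner stops without output if a step is undefined, for instance if no member of $\mathcal K$ fits its data.

(a) If $|\mathcal K|\le2$, one query identifies $g$. Otherwise apply Theorem 10 to $\mathcal D$, labelling the draws by queries. Use the rule that picks a consistent member of $\mathcal K$ of smallest size, breaking ties in a fixed order. Call the result $H_1$.

Every voter has size at most $|g|$, and every point of $H_1$ belongs to at least half of the voters. Hence $|H_1|\le2|g|$. With probability $0.99$ we have $\mathcal D(g\setminus H_1)\le\eta$, and then (2) gives $|g\setminus H_1|\le4\eta|g|$. In particular $H_1$ is nonempty.

Apply Theorem 10 again, now to the uniform distribution on $H_1$. This needs only queries. With probability $0.99$ it yields $H_2$ with $|H_1\cap(H_2\triangle g)|\le\eta|H_1|\le2\eta|g|$. Return $H=H_1\cap H_2$. The bound follows from
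$$H\triangle g\subseteq(g\setminus H_1)\cup\big(H_1\cap(H_2\triangle g)\big).$$

(b) Let $V$ be the set of members of $\mathcal K$ consistent with all answers so far. Put $M=\log|\mathcal K|/\log(1/\tau)$, and run $T=\lceil100(M+1)/\eta\rceil$ trials. Trial $t$ has two steps.

1. While some point is accepted by a fraction of $V$ in $[\tau,1-\tau]$, query it.
2. Let $H_t$ be the majority vote of $V$. Query one draw from $\mathcal D$ and, if $H_t\ne\emptyset$, one uniform point of $H_t$. Call the trial a *mistake* if $g$ and $H_t$ disagree on either point.

Return $H_t$ for a uniform $t\in[T]$.

Each query in step 1 multiplies $|V|$ by at most $1-\tau$ and leaves $V$ nonempty. So there are at most $\ln|\mathcal K|/\tau$ of them in total. Each mistake multiplies $|V|$ by less than $\tau$. Since $g$ stays in $V$, there are at most $M$ mistakes.

Let $p_t$ be the conditional probability of a mistake given $H_t$. Then $\sum_t\mathbb E[p_t]\le M$, so by Markov's inequality the returned trial has $p_t\le\eta$ with probability $0.99$. In that case (2) gives $|g\setminus H_t|\le4\eta|g|$. Also $|H_t\setminus g|\le\eta|H_t|$, which implies $|H_t|\le2|g|$ and hence $|H_t\setminus g|\le2\eta|g|$. ∎

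Algorithm 1 uses the cheaper of the two learners, with $\tau=\sqrt{\epsilon/k}$.

## A Background and Preliminaries

### A.1 Basic notation and terminology

Logarithms are base 2, and $n\ge k$. We write $x_X$ for the restriction of $x$ to $X$, $\overline X$ for the complement of $X$, and $\circ$ for concatenation. A *rectangle* is a product set $A\times A'$. A function of two arguments is also viewed as a matrix, and $\|\cdot\|$ is the spectral norm.

### A.2 Relative-error testing and standard tools

A relative-error $\epsilon$-tester for $\mathcal C$ may query a nonzero function $f$ and draw independent samples $u\sim f$. It must accept with probability at least $2/3$ if $f\in\mathcal C$. It must reject with probability at least $2/3$ if $f$ is *$\epsilon$-far*, meaning that $\mathrm{rd}(f,f')\ge\epsilon$ for all $f'\in\mathcal C$.

**Fact 7** [CPPS25a]. *If $\mathrm{rd}(f,g)\le a\le1/2$, then $\mathrm{rd}(g,f)\le2a$ and $\mathrm{rd}(f,f')\le a+(1+a)\,\mathrm{rd}(g,f')$ for every $f'$.*

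Both claims follow from $(1-a)|f|\le|g|\le(1+a)|f|$.

**Fact 8.** *A union of $r\ge2$ classes of VC dimension at most $d$ has VC dimension $O(d+\log r)$.*

Indeed, by the Sauer–Shelah lemma, shattering $t$ points requires $2^t\le r\sum_{j\le d}\binom tj$.

**Fact 9.** *There is an $O(1)$-query LiteralTest that always accepts literals. It rejects, with probability at least $0.99$, any function $\psi$ that is not $(1/200)$-close to a literal under the uniform distribution.*

As in [CPPS25a], run the one-sided $1$-junta tester of [Bla09], and check that $\psi$ takes different values on a uniform string and its complement. The first test handles functions far from all $1$-juntas. The second handles functions $(1/200)$-close to a constant.

**Theorem 10** [Han16, Theorem 2]. *Let $\mathcal K$ be a class with $|\mathcal K|\ge3$. Fix any rule that maps each labelled sample consistent with $\mathcal K$ to a consistent member of $\mathcal K$. Given $O(\mathrm{VC}(\mathcal K)/\eta)$ independent examples from any distribution $\mathcal D$, labelled by any $g\in\mathcal K$, apply the rule to an explicit list of subsamples and let $H$ be the majority vote. Then $\mathcal D(H\triangle g)\le\eta$ with probability at least $0.99$.*

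**Fact 11** [Ver18, Theorem 4.4.5]. *An $N\times N$ matrix with independent mean-zero entries in $[-1,1]$ has norm $O(\sqrt N)$ with probability at least $1-2e^{-N}$.*

## B Analysis of the Subclass Tester: Proof of Theorem 1 and Corollary 2

We use the following observation from [CPPS25a]. Suppose Decode$(y)$ returns $y_\sigma$ in step 2 of Phase 4. For each $z$, the block flips then define a $2^h$-to-one map onto $\{x:x_\sigma=z\}$. So with correct decoding, the queried string is uniform on $H_\sigma$.

### B.1 The analysis when $f\in\mathcal C$

**Lemma 12.** *With probability at least $0.98$, the algorithm reaches Phase 3 and the following hold.*

1. *Each $f^\ell$ is a literal of a variable $\sigma(\ell)\in X_\ell$.*
2. *$f=G_{\bar\sigma}$ for some $G\in\mathcal C^*$ and some injection $\bar\sigma$ extending $\sigma$, and $g\in\mathcal K_h$.*
3. *$\mathrm{rd}(f,g_\sigma)\le\eta$.*

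*Proof.* With probability at least $1-\binom k2/(50k^2)\ge0.99$, no block contains two relevant variables. Fix such a partition. Each block found contains exactly one relevant variable $\sigma(\ell)$, and $f^\ell$ is a literal of it. Hence $h\le k$, and Phases 1 and 2 do not reject.

Closure under permutations lets us write $f=G_{\bar\sigma}$ with $\bar\sigma$ extending $\sigma$. Every other relevant variable lies outside $X$. Therefore $g\in\mathcal K_h$ and $g_\sigma(x)=f(x_X\circ w)$.

For item 3, put $\pi_X(x)=\mathbb E_w[f(x_X\circ w)]$ and
$$\delta(X)=\Pr_{u\sim f,\,w}[f(u_X\circ w)=0]=1-\frac{\mathbb E[\pi_X^2]}{\mathbb E[f]}.$$
By Jensen's inequality, $\delta(X)$ does not increase as $X$ grows. A repetition of Phase 1 finds a block with probability equal to the current $\delta(X)$, and at most $k$ blocks are found. So the final $X$ satisfies $\mathbb E[\delta(X)]\le\eta/200$.

For uniform $x$ and $w$, the pair $(x,x_X\circ w)$ is exchangeable. Hence $\mathbb E_w[\mathrm{rd}(f,g_\sigma)]=2\delta(X)$. By Markov's inequality, item 3 fails with probability at most $0.01$. ∎

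**Lemma 13.** *If $f\in\mathcal C$, the algorithm accepts with probability at least $0.95$.*

*Proof.* Assume the conclusions of Lemma 12. Decode is exact, so the learner draws from the law $\mathcal D$ of $u_\sigma$ for $u\sim f$. For $Z\subseteq g$,
$$|Z_\sigma|\le|f\cap Z_\sigma|+|g_\sigma\setminus f|\le(\mathcal D(Z)+\eta)|f|\le2(\mathcal D(Z)+\eta)|g_\sigma|.$$
Thus (2) holds, and with probability $0.98$ the learner returns $H$ with $\mathrm{rd}(g,H)\le6\eta$.

Fact 7 now gives $\mathrm{rd}(f,H_\sigma)\le8\eta$ and
$$\mathrm{rd}(H^\uparrow,G)=\mathrm{rd}(H_\sigma,f)\le16\eta\le\epsilon/4.$$
So Phase 3 does not reject. Each repetition of Phase 4 rejects with probability at most $8\eta+16\eta$. The total over Phase 4 is at most $24\eta\cdot41/\epsilon<0.01$. ∎

### B.2 The analysis when $f$ is far from $\mathcal C$

**Lemma 14.** *If $f$ is $\epsilon$-far, the algorithm rejects with probability at least $0.99$.*

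*Proof.* Fix the outcome of Phase 1. If some $f^\ell$ is not $(1/200)$-close to a literal, Phase 2 rejects with probability $0.99$. Otherwise define $\sigma$ as in Lemma 5 and extend it to an injection $\bar\sigma:[k]\to[n]$.

Fix any $H$ and $G$ that pass Phase 3. Then $G_{\bar\sigma}\in\mathcal C$ and $\mathrm{rd}(H_\sigma,G_{\bar\sigma})\le\epsilon/4$. We claim that one of
$$\frac{|f\setminus H_\sigma|}{|f|},\qquad\frac{|H_\sigma\setminus f|}{|H_\sigma|}$$
exceeds $\epsilon/8$. Otherwise $|H_\sigma|\le2|f|$, so $\mathrm{rd}(f,H_\sigma)\le3\epsilon/8$. Fact 7 would then give $\mathrm{rd}(f,G_{\bar\sigma})<\epsilon$, a contradiction.

With correct decoding, these two ratios are the rejection probabilities of the two steps of Phase 4. On every input, Decode either rejects or is correct with probability at least $0.99$. So each repetition rejects with probability at least $0.99\epsilon/8$. All repetitions pass with probability at most $e^{-4.95}<0.01$. ∎

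### B.3 Query complexity

Phase 1 costs $O(k/\epsilon+k\log k)$, Phase 2 costs $O(k)$, and Phase 4 costs $O(k/\epsilon)$. In Phase 3, a draw costs $O(k)$ calls and a query costs one.

By (1), learner (a) therefore costs $O(k(d+\log k)/\epsilon)$. Learner (b) costs
$$O\left(\frac k\epsilon\Big(1+\frac{m+\log k}{\log(k/\epsilon)}\Big)+(m+\log k)\sqrt{k/\epsilon}\right)=O\left(\frac k\epsilon\Big(1+\frac m{\log(k/\epsilon)}\Big)\right).$$
Together with Lemmas 13 and 14, this proves Theorem 1. ∎

### B.4 Applications: Proof of Corollary 2

Halfspaces on $k$ variables have $d\le k+1$. So do affine subspaces, since a set they shatter is affinely independent. Both classes have $m=\Theta(k^2)$ (see [Mur71] for halfspaces), which accounts for the cubic entry in Table 1.

Decision trees, formulas and branching programs of size $k$ have $m=O(k\log k)$ [DLM+07]. For these, use the second term of the minimum in Theorem 1. ∎

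## C The Lower Bound: Proof of Theorem 3

### C.1 Reduction to a two-party problem

Let $N=2^b$, and identify $\{0,1\}^{2b}$ with $\Omega=[N]^2$. Given a nonempty $g\subseteq\Omega$, draw $q$ independent samples $u_r=(x_r,y_r)\sim g$. Put $\mathbf x=(x_1,\dots,x_q)$ and $\mathbf y=(y_1,\dots,y_q)$.

A *split strategy* is a deterministic procedure that makes $q$ queries and then accepts or rejects. It does not see the samples. A query is a pair of maps $\xi,\xi':[N]^q\to[N]$, chosen on the basis of earlier answers. Its answer is $g(z)$, where $z=(\xi(\mathbf x),\xi'(\mathbf y))$.

**Lemma 15.** *Consider a yes-distribution and a no-distribution over nonempty $g\subseteq\Omega$. Suppose that in the yes case every $g_\sigma$ is in $\mathcal C$, and that in the no case, with probability at least $0.99$, every $g_\sigma$ is $\epsilon$-far. If $n$ is large enough in terms of $b$ and $q$, then a $q$-call $\epsilon$-tester for $\mathcal C$ yields a split strategy whose acceptance probability is at least $1/4$ higher in the yes case than in the no case.*

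*Proof.* We may assume that the tester draws $q$ samples at the start and then makes $q$ queries. Take $2b$ disjoint groups of $n_0=\lfloor n/2b\rfloor$ variables. Choose $\sigma(j)$ uniformly in group $j$, and run the tester on $g_\sigma$.

Let $M$ be the $q\times n$ matrix of samples. Let $U$ be the $q\times2b$ matrix with rows $u_1,\dots,u_q$, and let $U^j$ be its $j$th column. Given $U$ and $\sigma$, the matrix $M$ is uniform subject to having $U^j$ as column $\sigma(j)$ for each $j$.

Consider a second experiment, in which $M$ is uniform and independent of $(g,U)$. For each $j$ and each $v\in\{0,1\}^q$, choose $s_j(v)$ uniformly among the positions in group $j$ whose column is $v$, or arbitrarily if there is none. Set $\sigma(j)=s_j(U^j)$.

Fix $U$, and let $n_j$ count the columns in group $j$ equal to $U^j$. When all $n_j$ are positive, the likelihood ratio of $(M,\sigma)$ between the two experiments is $\prod_j(2^qn_j/n_0)$. In the second experiment this tends to $1$ in probability as $n_0\to\infty$. So for large $n$, the two experiments are within total variation distance $0.01$.

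The tester thus has advantage at least $1/3-0.03$ in the second experiment. Fix $M$, the maps $s_j$ and the tester's coins so as to preserve this advantage. The $j$th bit of the point on which $g$ is evaluated now depends only on $U^j$ and earlier answers. This is a split strategy. ∎

Let $\mu$ be the uniform measure on pairs $(\mathbf x,\mathbf y)$. For $w:\Omega\to\mathbb R_{\ge0}$, define
$$\mu_w(\mathcal E)=\mathbb E_\mu\Big[1_{\mathcal E}\prod_{r=1}^qw(u_r)\Big].$$
If $w$ is a positive multiple of $g$, the law of the samples is $\mu_w/(\mathbb E\,w)^q$.

An *equality* is a condition $\alpha(\mathbf x)=\beta(\mathbf y)$. We use the following observation twice.

**Lemma 16.** *Let $F$ be the subset of a rectangle on which each of $\kappa$ given equalities fails. There is a random rectangle $R'\subseteq F$ with $1_F=4^\kappa\,\mathbb E[1_{R'}]$.*

*Proof.* For each equality, independently color all possible values red or blue at random. Keep the inputs for which every $\alpha(\mathbf x)$ is red and every $\beta(\mathbf y)$ is blue. ∎

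### C.2 The hard class

Let $k=2b$ and $c=10^{-5}$. For a sufficiently small constant $c_0>0$, set
$$q=\lfloor c_0kD/\epsilon\rfloor,\qquad\tau=\frac1{100q},\qquad L=\tau^{-3D},$$
$$p=N^{-0.001},\qquad p'=16\epsilon p,\qquad\rho=p+p',\qquad K=\lfloor N^{0.0004}\rfloor,\qquad\Delta=4000.$$
Asymptotics are as $k\to\infty$. The assumptions of Theorem 3 give $q\le N^{0.0001}$, $\log L\le N^{0.001}$ and $p\le\rho\le2p$.

Independently place each point of $\Omega$ in a *background* $B$ with probability $p$, in a *pool* $P$ with probability $p'/\tau$, and otherwise in neither. Choose independent sets $S_1,\dots,S_{2L}\subseteq P$, each containing every point of $P$ independently with probability $\tau$. Put $g_i=B\cup S_i$. Taken alone, each $g_i$ contains the points of $\Omega$ independently with probability $\rho$.

Define
$$\mathcal C=\{(g_i)_\sigma:\ i\le L,\ \sigma:[k]\to[n]\text{ injective}\}.$$
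The yes-distribution is uniform on $g_1,\dots,g_L$. The no-distribution is uniform on $g_{L+1},\dots,g_{2L}$. We call these two index ranges the *halves*.

**Lemma 17.** *With probability $1-o(1)$, all of the following hold.*

*(a) The matrices $B-p$ and $g_i-\rho$, with the constant subtracted from every entry, have norm $O(\sqrt N)$.*

*(b) For every $i$, every rectangle $\Gamma\subseteq\Omega$, and every map $\Psi(x,y)=(\phi(x),\psi(y))$ with $\phi,\psi:[N]\to[N]$,*
$$\sum_{u\in\Gamma,\ \Psi(u)\ne u}g_i(\Psi(u))\,(g_i(u)-\rho)\le N^{1.6}.$$

*(c) In the bipartite graph with edge set $B$, any $v\le4K$ vertices span at most $\Delta v$ edges.*

*(d) For every $Z\subseteq P$ with $|Z|\le D+1$, the fraction of $i$ in either half with $Z\subseteq S_i$ is $(1\pm0.01)\tau^{|Z|}$.*

*(e) The class $\{g_1,\dots,g_L\}$ has VC dimension less than $20D$.*

*(f) For every $j>L$ and every $\sigma$, the function $(g_j)_\sigma$ is $\epsilon$-far from $\mathcal C$.*

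*Proof.* (a) Use Fact 11 and a union bound.

(b) Fix $i,\Gamma,\Psi$, and join $u$ to $\Psi(u)$ whenever they differ. Every subgraph of this graph has at most as many edges as vertices, so the graph is $3$-colorable. Fix a color class and condition on $g_i$ outside it. The terms with $u$ in this class are now independent, have mean zero, and range over intervals of length at most $1$. By Hoeffding's inequality, their sum exceeds $N^{1.6}/3$ with probability at most $\exp(-2N^{1.2}/9)$. Take a union bound over the three colors and the at most $2L\cdot4^NN^{2N}$ choices of $i,\Gamma,\Psi$.

(c) For $v\le4K$ we have $vp\le N^{-0.0005}$. So the failure probability is at most
$$\sum_v(2N)^v\binom{v^2}{\Delta v}p^{\Delta v}\le\sum_v(2N)^v(vp)^{\Delta v}\le\sum_{v\ge1}(2/N)^v=o(1).$$

For the remaining items, condition on $B$ and $P$. By a Chernoff bound we may assume $|P|\ge p'N^2/(2\tau)$.

(d) The expected number of such indices in a half is $L\tau^{|Z|}\ge100^D$. Use a Chernoff bound and a union bound over the $2^{O(kD)}$ sets $Z$.

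(e) A shattered set $Z$ must lie in $P$. If $|Z|=20D$, then at least $s=2^{20D-1}$ indices $i\le L$ must have $|S_i\cap Z|\ge10D$. Each index does so independently with probability at most $(4\tau)^{10D}\le1/L$. So $Z$ is shattered with probability at most $1/s!$. There are at most $2^{20kD}$ choices of $Z$, and $D\ge k$.

(f) Let $\mathcal H$ consist of the functions obtained from $g_1,\dots,g_L$ by replacing each variable with one of the $k$ variables or a constant. Then $|\mathcal H|\le L(k+2)^k$. Fix $H\in\mathcal H$ and $j>L$. Each point of $P$ lies in $g_j\triangle H$ independently with probability at least $\tau$. Hence $|g_j\triangle H|\ge p'N^2/4$, except with probability $\exp(-p'N^2/16)$. By a union bound this holds for all $j$ and $H$. By (a), $|g_j|\le4pN^2$, so $\mathrm{rd}(g_j,H)\ge\epsilon$.

Any assignment to the variables outside the image of $\sigma$ turns $(g_j)_\sigma$ into $g_j$ and turns a member of $\mathcal C$ into a member of $\mathcal H$. Summing over these assignments proves (f). ∎

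Fix sets satisfying Lemma 17. The class $\mathcal C^*$ is a union of $k!$ permuted copies of $\{g_1,\dots,g_L\}$. Since $D\ge k\log k$, Fact 8 gives $d=O(D)$. Also $m\le\log(k!L)=O(D\log(D/\epsilon))$. By Lemma 15, it remains to show that no split strategy has advantage $1/4$.

Write $w_i=g_i/\rho$ and $\mu_i=\mu_{w_i}$. By (a), $\|w_i-1\|\le N^{0.51}$, so $\mathbb E\,w_i=1\pm N^{-0.49}$. Thus $\mu_i$ is the law of the samples from $g_i$, up to a factor $1\pm o(1)$.

### C.3 Dense cells

A *cell* is a nonempty rectangle $R=A\times A'$ of pairs $(\mathbf x,\mathbf y)$, together with a set $I=I(R)\subseteq[q]$ such that $u_r$ is constant on $R$ for each $r\in I$. We call these samples *exposed*, and write $w(R)=\prod_{r\in I}w(u_r)$.

The cell is *dense* if, for every nonempty $J\subseteq[q]\setminus I$, neither $\mathbf x_J$ nor $\mathbf y_J$ takes any value with probability above $N^{-0.99|J|}$. Here and below, probabilities on $R$ are uniform.

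**Lemma 18.** *Let $R$ be a dense cell.*

*(i) If $w\ge0$ and $\|w-1\|\le N^{0.51}$, then $\mu_w(R)=(1\pm N^{-0.3})\,\mu(R)\,w(R)$.*

*(ii) Let $R'\subseteq R$ be a rectangle on which $z=(\xi(\mathbf x),\xi'(\mathbf y))$ differs from all of $u_1,\dots,u_q$. Then for every $i$,*
$$\mu_i(R'\cap\{z\in g_i\})\le w_i(R)\Big(\mu(R'\cap\{z\in g_i\})+N^{-0.3}\mu(R)\Big).$$

*Proof.* Let $E=w-1$, with $w=w_i$ in part (ii), and put $E_J=\prod_{r\in J}E(u_r)$. For $\mathcal E\subseteq R$,
$$\mu_w(\mathcal E)=\mu(R)\,w(R)\sum_{J\subseteq[q]\setminus I}\mathbb E_R[1_{\mathcal E}E_J].$$
The term $J=\emptyset$ is the main term in both parts. We bound the others.

Let $t=|J|\ge1$ and $R'=A_1\times A_1'$. Consider the vectors
$$\alpha(v)=\Pr_R[\mathbf x\in A_1,\ \mathbf x_J=v],\qquad\beta(v)=\Pr_R[\mathbf y\in A_1',\ \mathbf y_J=v].$$
Each has total mass at most $1$ and entries at most $N^{-0.99t}$. So each has squared Euclidean norm at most $N^{-0.99t}$, and
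$$|\mathbb E_R[1_{R'}E_J]|=|\alpha^{\top}E^{\otimes t}\beta|\le N^{-0.48t}.$$
Taking $R'=R$ and summing over $J$ proves (i).

For (ii), refine $\alpha$ and $\beta$ by also recording $\xi(\mathbf x)$ and $\xi'(\mathbf y)$. The same bounds on mass and entries hold, so
$$|\mathbb E_R[1_{R'}E(z)E_J]|\le N^{0.51-0.48t}.$$
Since $g_i(z)=\rho(1+E(z))$, the terms with $t\ge2$ contribute at most $4q^2N^{-0.45}$ in total.

Now let $J=\{r\}$, and use the unrefined $\alpha,\beta$. For each $x$, draw $\phi(x)$ from the law of $\xi(\mathbf x)$ conditioned on $\mathbf x\in A_1$ and $x_r=x$. (Choose it arbitrarily if $\alpha(x)=0$.) Draw $\psi$ independently in the same way, and let $\Psi=(\phi,\psi)$. Because $z\ne u_r$ on $R'$,
$$\mathbb E_R[1_{R'}g_i(z)E(u_r)]=\mathbb E_\Psi\sum_{u=(x,y):\ \Psi(u)\ne u}\alpha(x)\beta(y)\,g_i(\Psi(u))\,E(u).$$
For fixed $\Psi$ the sum is bilinear in $\alpha,\beta\in[0,N^{-0.99}]^N$, so it is maximized at scaled indicator vectors. By Lemma 17(b), it is at most $N^{-1.98}N^{1.6}/\rho\le N^{-0.379}$.

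Finally, $qN^{-0.379}+4q^2N^{-0.45}\le N^{-0.3}$. ∎

To control the number of exposed samples, we give each cell the potential
$$\Phi(R)=\mu(R)^{3/4}N^{-0.498|I|}.$$
Since $\mu(R)\le N^{-2|I|}$, we have
$$\Phi(R)\ge\mu(R)N^{0.002|I|}.\tag{3}$$

**Lemma 19.** *(i) Given an equality, a cell can be partitioned into cells on which its truth value is constant, multiplying the total potential by at most $4$.*

*(ii) A cell can be partitioned into dense cells without increasing the total potential.*

*In both cases, exposed samples remain exposed.*

*Proof.* (i) We keep $I$ unchanged and use random hashing, as in constant-information protocols for equality [Bra15]. Measure subsets relative to the cell.

For each value $v$, take the rectangle $\{\alpha=v\}\times\{\beta=v\}$. By Cauchy–Schwarz, the square roots of their measures sum to at most $1$. So do the $3/4$ powers.

Next give each value an independent infinite random bit string. The inputs for which the strings of $\alpha(\mathbf x)$ and $\beta(\mathbf y)$ first differ at position $j$ form at most $2^j$ disjoint rectangles. Their total measure $M_j$ has expectation at most $2^{-j}$. By Hölder's inequality, the $3/4$ powers of their measures sum to at most $2^{j/4}M_j^{3/4}$. By Jensen's inequality, this has expectation at most $2^{-j/2}$. Since $1+\sum_{j\ge1}2^{-j/2}<4$, some choice of distinct strings works.

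(ii) If the cell is not dense, suppose by symmetry that $\mathbf x_J=v$ has probability $a>N^{-0.99|J|}$. Keep the part with $\mathbf x_J\ne v$ as one cell. Its potential is $(1-a)^{3/4}\Phi(R)\le(1-3a/4)\Phi(R)$.

Split the remaining part according to $\mathbf y_J$, and add $J$ to $I$ in each piece. By Hölder's inequality, these at most $N^{|J|}$ cells have total potential at most
$$a^{3/4}N^{|J|/4}N^{-0.498|J|}\,\Phi(R)\le aN^{-0.0005|J|}\,\Phi(R)\le\tfrac34a\,\Phi(R).$$
Discard empty pieces and repeat. The process ends, because each new cell is smaller or has a larger $I$. ∎

### C.4 Simulating a split strategy

The next lemma replaces membership in $B$ by a constant number of equalities. It uses the representation of sparse graphs by out-neighbors [KNR92].

**Lemma 20.** *For every cell $R$ and every query $z=(\xi(\mathbf x),\xi'(\mathbf y))$, there is a set $B_R\subseteq B$ such that "$z\in B_R$" is a disjunction of $4\Delta$ equalities and $\Pr_R[z\in B\setminus B_R]\le2\Delta/K$.*

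*Proof.* Let $V$ consist of the left vertices taken by $\xi$, and the right vertices taken by $\xi'$, with probability at least $1/K$ on $R$. Then $|V|\le2K$. Let $B_R$ be the set of edges of $B$ that touch $V$.

Outside $V$, the laws of $\xi$ and $\xi'$ have entries below $1/K$. Each is therefore dominated there by a mixture of uniform distributions on $K$-element sets. Lemma 17(c) gives $\Pr_R[z\in B\setminus B_R]\le2\Delta K/K^2$.

Let $V'$ be the set of vertices outside $V$ with more than $2\Delta$ neighbors in $V$. Then $|V'|<2K$, since otherwise at most $4K$ vertices would span more than $4\Delta K$ edges. By Lemma 17(c), every nonempty subgraph on $V\cup V'$ has a vertex of degree at most $2\Delta$. Removing such vertices one at a time orients the edges within $V\cup V'$ with out-degree at most $2\Delta$. Orient the other edges of $B_R$ toward $V$. All out-degrees are still at most $2\Delta$.

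Now $z\in B_R$ exactly when, for some $j\le2\Delta$, one endpoint of $z$ is the $j$th out-neighbor of the other. Using a dummy symbol for a missing neighbor, each of these $4\Delta$ conditions is an equality. ∎

Let $R_0$ be the rectangle on which the $x_r$ are distinct and the $y_r$ are distinct. Under $\mu_i$, its complement has measure $O(q^2/(\rho N))=o(1)$.

On $R_0$, the condition "$z$ is one of the samples" is a single equality. One side is the index $r$ with $x_r=\xi(\mathbf x)$, and the other is the index $r'$ with $y_{r'}=\xi'(\mathbf y)$. The two sides use different dummy symbols when there is no such index.

Fix a split strategy, and let $\kappa=4\Delta+1$. We build successively finer partitions $\mathcal R_0,\dots,\mathcal R_q$ of $R_0$ into dense cells. Each cell of $\mathcal R_t$ carries a sequence of $t$ *simulated answers*.

To obtain $\mathcal R_0$, apply Lemma 19(ii) to $R_0$ with $I=\emptyset$. Given $R\in\mathcal R_t$, let $z$ be the query that the strategy makes after the simulated answers of $R$. Define the next simulated answer to be $1$ exactly when $z$ is a sample or $z\in B_R$. Apply Lemma 19(i) to the $\kappa$ equalities involved, and then apply Lemma 19(ii).

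This construction does not depend on $i$. By (3),
$$\sum_{R\in\mathcal R_q}\mu(R)N^{0.002|I(R)|}\le4^{\kappa q}.\tag{4}$$

Let $Z(R)$ be the set of exposed samples of $R$ that lie outside $B$. Call $R$ *typical* if $|Z(R)|\le D$. Every ancestor of a typical cell is typical.

**Lemma 21.** *Uniformly in $i$, the cells of $\mathcal R_q$ that are not typical have total $\mu_i$-measure $o(1)$.*

*Proof.* Let $t_0=D/(64\epsilon)$. Lemma 18(i) gives $\mu_i(R)\le2\mu(R)N^{0.001|I|}$. By (4), the cells with $|I|>t_0$ have total measure at most $2\cdot4^{\kappa q}N^{-0.001t_0}$. This is $o(1)$ when $c_0$ is a small enough constant.

For the other cells, we compare $\mu_i$ with a measure that doubles the weight of $S_i$. Let
$$w'=\frac{B+2S_i}{p+2p'}=\frac{2g_i-B}{p+2p'}.$$
By Lemma 17(a), $\|w'-1\|\le N^{0.51}$. In particular, $\mu_{w'}$ has total mass at most $2$.

The exposed samples are distinct, and $(p+2p')/\rho\le1+16\epsilon$. So if $|I|\le t_0$ and $|Z(R)|>D$, then
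$$w_i(R)\le2^{-|Z(R)|}(1+16\epsilon)^{|I|}\,w'(R)\le2^{-D}e^{D/4}\,w'(R).$$
Lemma 18(i), applied to both weights, gives $\mu_i(R)\le2(e^{1/4}/2)^D\mu_{w'}(R)$. Summing over these cells gives $o(1)$. ∎

### C.5 Putting the pieces together

For a typical cell $R$, put $\bar w(R)=\rho^{-|I|}\tau^{|Z(R)|}$ if $Z(R)\subseteq P$, and $\bar w(R)=0$ otherwise. Let $\mathbb E_i$ denote the average over either one of the two halves. Lemma 17(d) gives $\mathbb E_i\,w_i(R)=(1\pm0.01)\bar w(R)$. By Lemma 18(i),
$$\mathbb E_i\,\mu_i(R)=(1\pm0.011)\,\mu(R)\,\bar w(R).\tag{5}$$
In particular, for each $t$, the sum of $\mu(R)\bar w(R)$ over the typical cells of $\mathcal R_t$ is at most $1.02$.

We now bound the probability that a simulated answer is wrong. An answer of $1$ is always right, because $g_i$ contains $B$ and all the samples.

Fix a typical $R\in\mathcal R_t$ with $t<q$. Let $F\subseteq R$ be the set on which the next simulated answer is $0$. On $F$, the query $z$ is not a sample. Lemmas 16, 18(ii) and 20 give
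$$\mu_i(F\cap\{z\in g_i\})\le w_i(R)\left(\mu(F\cap\{z\in S_i\})+\Big(\frac{2\Delta}K+4^\kappa N^{-0.3}\Big)\mu(R)\right).$$
At each input in $F$ we have $z\notin Z(R)$. Lemma 17(d), applied to $Z(R)\cup\{z\}$, shows that
$$\mathbb E_i\big[w_i(R)\,1_{z\in S_i}\big]\le1.01\,\tau\,\bar w(R).$$
(The left side is $0$ if that set is not contained in $P$.) Summing over typical cells and over all $q$ rounds, the average measure of inputs with a wrong answer at a typical cell is at most
$$1.02\,q\,\big(1.01\tau+O(1/K)\big)\le0.011.$$

The real and simulated runs agree unless some simulated answer is wrong. Let $a$ be the sum of $\mu(R)\bar w(R)$ over the typical cells of $\mathcal R_q$ whose simulated answers lead to acceptance. By Lemma 21 and (5), the acceptance probability in either half is within
$$0.011\cdot1.02+0.011+o(1)$$
of $a$. The advantage of the strategy is therefore below $0.05$. By Lemma 15, no tester makes at most $q$ calls. This proves Theorem 3. ∎

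## D Branching Programs: Proof of Theorem 4

We use the setting of Appendix C.1 with $b=\Theta(k/\log k)$ and
$$s=\lceil3\log_3b\rceil,\qquad\rho=3^{-s},\qquad D=\Big\lfloor\frac b{10\log b}\Big\rfloor,\qquad q=\Big\lfloor\frac{bD}{100}\Big\rfloor.$$
Then $q=\Theta(k^2/\log^3k)$ and $q\rho=o(1)$.

### D.1 The two distributions

For $x,y\in\{0,1\}^b$ and $j\in[s]$, let $Q_j(x,y)=\sum_{a=1}^{b-s}x(a)\,y(a+j)$ over $\mathbb F_3$, where $x(a)$ is the $a$th bit of $x$. In the yes case, choose independent uniform affine forms $\ell_1,\dots,\ell_s$ on $\mathbb F_3^{2b}$, and let
$$g=\{u\in\Omega:\ \ell_j(u)=Q_j(u)\text{ for all }j\}.$$
A branching program checks each equation with $O(b)$ nodes by keeping a running sum modulo $3$. So $g$ has size at most $k$, for a suitable constant in the choice of $b$.

In the no case, $g$ contains each point independently with probability $\rho$. (We discard the exponentially unlikely empty set.) With probability $1-o(1)$, we have $|g|\le1.5\rho N^2$. For any fixed $H$, we have $|g\triangle H|\ge\rho N^2/2$ except with probability $\exp(-\rho N^2/8)$. There are only $2^{O(k\log k)}$ programs of size at most $k$ on $2b$ variables, and restricting a program does not increase its size. As in Lemma 17(f), with probability $1-o(1)$ every $g_\sigma$ is $(1/3)$-far.

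Put $w=g/\rho$, $E=w-1$ and $\lambda=2^{-0.1b}$.

**Lemma 22.** *The bound $\|E\|\le\lambda N$ holds always in the yes case, and with probability $1-o(1)$ in the no case.*

*Proof.* The no case follows from Fact 11. In the yes case, let $\omega=e^{2\pi i/3}$. Then
$$E=\sum_{0\ne\gamma\in\mathbb F_3^s}\omega^{\sum_j\gamma_j(Q_j-\ell_j)}.$$
The affine forms only multiply rows and columns by unit scalars. So it suffices to bound the norm of $M=\omega^{\sum_j\gamma_jQ_j}$. Since $|(1+\omega)/2|^2=1/4$,
$$\frac{\|M\|^4}{N^4}\le\mathbb E_{y,y'}\Big|\mathbb E_x\,M(x,y)\overline{M(x,y')}\Big|^2=\mathbb E_{y,y'}\,4^{-|\{a\,:\,v_a\ne0\}|},$$
where $v_a=\sum_j\gamma_j(y(a+j)-y'(a+j))$ for $a\le b-s$.

Reveal the coordinates of $y$ and $y'$ in increasing order. Each $v_a$ involves a coordinate on which the earlier ones do not depend, so it is nonzero with conditional probability at least $1/2$. The expectation is therefore at most $(5/8)^{b-s}$. Hence $\|E\|/N\le3^s(5/8)^{(b-s)/4}\le\lambda$. ∎

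### D.2 Indistinguishability

Call $\mathbf x$ *generic* if no $\mathbb F_3$-linear combination of $x_1,\dots,x_q$ with between $2$ and $D$ nonzero coefficients lies in $\{0,1\}^b$. This is a finite-field version of a property studied in [Odl88]. Each coordinate of a fixed such combination equals $2$ with probability at least $1/4$. So a uniform $\mathbf x$ fails to be generic with probability at most $(2q+1)^D(3/4)^b=2^{-\Omega(b)}$.

Let $R_0$ be the rectangle on which both $\mathbf x$ and $\mathbf y$ are generic. When $\|E\|\le\lambda N$, we have $(\mathbb E\,w)^q=1\pm o(1)$, and every rectangle $R$ satisfies $\mu_w(R)\le(1+\lambda)^q\sqrt{\mu(R)}$. Thus $\mu_w$ is the law of the samples up to a factor $1\pm o(1)$, and the samples lie in $R_0$ with probability $1-o(1)$.

On $R_0$, the $x_r$ are distinct and so are the $y_r$. Moreover, any $D$ samples together with any $z\in\Omega$ that is not a sample are affinely independent over $\mathbb F_3$. In both distributions, the values of $g$ at these points are therefore independent bits with mean $\rho$.

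Fix a split strategy. On $R_0$, simulate it by answering $1$ exactly when the query is a sample. As in Appendix C.4, this is one equality. Let $\mathcal A\subseteq R_0$ be the event that the simulated run accepts. Let $\mathcal W_t\subseteq R_0$ be the event that its $t$th query $z$ is not a sample but lies in $g$. Unless some $\mathcal W_t$ occurs, the real and simulated runs agree. Expand
$$\mu_w(\mathcal E)=\sum_{J\subseteq[q]}\mathbb E_\mu[1_{\mathcal E}E_J],\qquad E_J=\prod_{r\in J}E(u_r),$$
for $\mathcal E=\mathcal A$, $R_0\setminus\mathcal A$ and $\mathcal W_t$, and average over $g$.

- The term $J=\emptyset$ gives $\mu(\mathcal A)$, at most $1-\mu(\mathcal A)$, and at most $\rho$, respectively.
- The terms with $1\le|J|\le D$ vanish, by the independence just noted. In the no case, all terms with $J\ne\emptyset$ vanish.
- It remains to bound the terms with $|J|>D$ in the yes case. By Lemma 16, the indicators of a failed and a satisfied equality are linear combinations of rectangle indicators of total absolute weight at most $4$ and $5$. Summing over answer sequences gives weight at most $9^q$. For $\mathcal W_t$, splitting according to the value of $z$ costs a further factor of at most $N^2$. For a rectangle $R$, Lemma 22 gives $|\mathbb E_\mu[1_RE_J]|\le\lambda^{|J|}$. These terms therefore contribute at most
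$$9^qN^2\sum_{j>D}(q\lambda)^j\le9^qN^2\,2^{-0.05bD}=o(1/q).$$

It follows that the strategy accepts with probability at most $\mu(\mathcal A)+q\rho+o(1)$ in the yes case. It rejects with probability at most $1-\mu(\mathcal A)+q\rho+o(1)$ in the no case. Since $q\rho=o(1)$, its advantage is at most $o(1)$. Lemma 15 now gives Theorem 4. ∎
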